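\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\bs}{\bar s}
\newcommand{\bt}{\bar t}
\newcommand{\by}{\bar y}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\UF}{\mathfrak F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\se}{\mathsf e}
\newcommand{\vn}{\varnothing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{${\rm GL}(N)$-Based Quantum Integrable Composite Models.\\
Form Factors of Arbitrary Local Operators}
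\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider models with the ${\rm GL}(N)$-invariant $R$-matrix whose monodromy matrix
factorizes into two partial ones. We prove for every $N$ the conjecture of Pakuliak, Ragoucy
and Slavnov on the form factors of partial zero modes, as well as its $\mathfrak{gl}(m|n)$
analogue. For ${\rm GL}(N)$ we then remove the restriction to zero modes. The form factor
of any product of entries of a partial monodromy matrix is expressed by an explicit finite
formula through the universal form factors, and these are found in closed form. The
representation is arbitrary, no expansion in the spectral parameter is required, and the two
Bethe vectors may have any number of common roots.
\end{abstract}

\section{Introduction}

The nested algebraic Bethe ansatz \cite{KR83} treats the spectra of all models with a given
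$R$-matrix at once. Matrix elements of local operators are harder to handle in the same
generality. The reconstruction of local operators from the monodromy matrix
\cite{KMT99,MT00} relies on special representations of the $RTT$-algebra. The higher rank
form factors obtained by separation of variables \cite{GPR22} are also tied to a particular
class of spin chains. A tool that works in every highest weight representation is the
composite model of Izergin and Korepin~\cite{IK84}.

Let $T(u)$ be an $N\times N$ monodromy matrix,
\begin{gather}\label{RTT}
R_{12}(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u,v),\\
R(u,v)=\mathbf I+g(u,v)\mathbf P,\qquad g(u,v)=\frac c{u-v},\nonumber
\end{gather}
where $\mathbf P$ is the permutation and $c\ne0$. In a composite model
\begin{gather}\label{TT}
T(u)=T^{(2)}(u)T^{(1)}(u),
\end{gather}
and the factors obey \eqref{RTT} in different quantum spaces. For a chain $T=L_M\cdots L_1$
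one takes $T^{(1)}=L_m\cdots L_1$. If $T^{(1)}$ is regular at infinity and
\begin{gather}\label{modes}
T^{(1)}(u)=\mathbf 1+\sum_{n\ge0}T^{(1)}[n]\Big(\frac cu\Big)^{n+1},
\end{gather}
then the entries of $T^{(1)}[0]$ are called partial zero modes.

For $N=3$, Pakuliak, Ragoucy and Slavnov \cite{PRS15} showed that the form factors of
$T^{(1)}[0]$ are proportional to the universal form factors of the total monodromy matrix.
They conjectured the same for all $N$ \cite[Conjecture~4.3]{PRS15}. Fuksa and Slavnov
\cite{FS17} settled the cases $\mathfrak{gl}(2|1)$ and $\mathfrak{gl}(1|2)$. The general
statement appears as an expectation in \cite{FS17} and in the review \cite{PRS18}, and we know
of no proof of it. For more complicated operators, mean values in $\mathfrak{gl}(3)$ and
$\mathfrak{gl}(2|1)$ models were reduced in \cite{HPP21} to limits of off-diagonal form factors
of the same operator. These form factors then have to be computed separately.

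We prove the conjecture and extend it from the zero modes to the whole algebra generated by
$T^{(1)}$. It turns out that the universal form factors determine the form factors of every
element of this algebra, including products of any number of one-site operators. To our
knowledge this is new already for $N=3$. The proofs rest on a comparison of \eqref{TT} with
the product taken in the opposite order. We do not need explicit formulas for Bethe vectors
or for the highest coefficients of their scalar products.

Sections~\ref{S-GM} and~\ref{S-CM} collect the definitions and the known facts that we use.
The results are stated in Section~\ref{S-MR}. The conjecture is proved in
Section~\ref{S-ZM}, arbitrary operators are treated in Section~\ref{S-AO}, and vectors with
common roots in Section~\ref{S-CR}.

\section{Generalized model}\label{S-GM}

\subsection{Vacuum expectation values}

In components, \eqref{RTT} has two equivalent forms:
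\begin{align}
[T_{ij}(u),T_{kl}(v)]&=g(u,v)\big(T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v)\big)\nonumber\\
&=g(u,v)\big(T_{il}(u)T_{kj}(v)-T_{il}(v)T_{kj}(u)\big).\label{comm}
\end{align}
By a \emph{model} we mean a solution of \eqref{comm} with vectors $|0\rangle$, $\langle0|$
such that $\langle0|0\rangle=1$ and
\begin{gather*}
T_{ij}(u)|0\rangle=\delta_{ij}\lambda_i(u)|0\rangle,\qquad
\langle0|T_{ji}(u)=\delta_{ij}\lambda_i(u)\langle0|,\qquad i\ge j.
\end{gather*}
We put $\alpha_k=\lambda_k/\lambda_{k+1}$. Vacuum expectation values of products of entries
are assumed to be holomorphic near all points under consideration. An expansion
\eqref{modes} is assumed only where modes are mentioned. In that case \eqref{comm} gives
\begin{gather}\label{zmcomm}
[T_{ij}[0],T_{kl}(v)]=\delta_{il}T_{kj}(v)-\delta_{kj}T_{il}(v).
\end{gather}

An \emph{elementary site} with parameters $\mu=\diag(\mu_1,\dots,\mu_N)$ and $\xi$ is the model
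\begin{gather}\label{site}
L(u)=\mathbf 1+g(u,\xi)E,\qquad [E_{ij},E_{kl}]=\delta_{il}E_{kj}-\delta_{kj}E_{il},
\end{gather}
acting in the Verma module with $E_{ij}|0\rangle=\delta_{ij}\mu_i|0\rangle$, $i\ge j$. It has
$\lambda_i(u)=1+\mu_ig(u,\xi)$.

A \emph{jet} of a function at a point is its Taylor polynomial of a sufficiently high fixed
order. The following lemma is the standard principle of the generalized model~\cite{Kor82}.

\begin{lem}\label{L-gen}
{\rm(i)} For distinct $u_a$, the value
$\langle0|T_{i_1j_1}(u_1)\cdots T_{i_pj_p}(u_p)|0\rangle$ is a linear combination of the
products $\lambda_{k_1}(u_1)\cdots\lambda_{k_p}(u_p)$. The coefficients are polynomials in
the $g(u_a,u_b)$, the same for all models, and vanish unless $(j_a)$ is a permutation of
$(i_a)$. For arbitrary $u_a$ this value is determined by the jets of the $\lambda_k$ at the
points $u_a$.

{\rm(ii)} Arbitrary jets of $\lambda_1,\dots,\lambda_N$ at finitely many points are realized by
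a product of elementary sites.
\end{lem}

\begin{proof}
(i) Let $k$ be the largest index in the product. If it occurs as a row index, the first form of
\eqref{comm} moves it to the last factor, and
$T_{kl}(u)|0\rangle=\delta_{kl}\lambda_k(u)|0\rangle$. Otherwise the second form moves the
column index $k$ to the first factor, which then annihilates $\langle0|$. Induction on $p$
applies. For coinciding arguments, restrict the formula to a generic line through the given
point and take the constant term of the Laurent expansion.

(ii) For a product of sites with the same $\xi$, the $\lambda_i$ are arbitrary polynomials in
$g(u,\xi)$ with constant term~$1$. Use Hermite interpolation.
\end{proof}

\subsection{Notation}

Let $f(u,v)=1+g(u,v)$. A \emph{colored set} $\bt=\{\bt^1,\dots,\bt^{N-1}\}$ consists of finite
sets of complex numbers. The superscript is the color, and $\bt^0=\bt^N=\vn$. When a set
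appears as an argument of $f$ or $\alpha_k$, the product over its elements is meant. We write
\begin{gather}\label{phi}
\alpha(\bt)=\prod_{k=1}^{N-1}\alpha_k(\bt^k),\qquad
\phi(\bar x,\by)=\prod_{k=1}^{N-1}\frac{f(\bar x^k,\by^k)}{f(\bar x^{k+1},\by^k)}.
\end{gather}
A colored set is \emph{admissible} if $\phi(t,t')\ne0,\infty$ for any two of its elements, and
the vacuum eigenvalues are regular and nonzero on it. This excludes the usual singular
solutions of the Bethe equations. \emph{All colored sets below are admissible.}

A \emph{configuration} $X=(\bs|\bt)$ is a pair of colored sets. We regard it as their disjoint
union, each element keeping its color and its side. It is \emph{separated} if
$\bs^k\cap\bt^k=\vn$ for all~$k$. Put
\begin{gather*}
\sigma(X)=\#\bs-\#\bt,\qquad P(X)=\sum_{s\in\bs}s-\sum_{t\in\bt}t,\qquad
\rho(X)=\frac{\alpha(\bs)}{\alpha(\bt)}.
\end{gather*}
For matrix-valued functions of configurations we define the convolution
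\begin{gather}\label{conv}
(F*G)(X)=\sum_{X\Rightarrow\{X_\so,X_\st\}}\omega(X_\so,X_\st)F(X_\so)G(X_\st),\qquad
\omega(X_\so,X_\st)=\phi(\bs_\st,\bs_\so)\phi(\bt_\so,\bt_\st).
\end{gather}
The sum runs over all partitions into two subsets, possibly empty. The weight $\omega$ is
multiplicative in each argument, so the convolution is associative. A constant matrix is
identified with the function that takes this value at $\vn$ and vanishes elsewhere. Any $F$
with $F(\vn)=1$ has a convolution inverse $F^{-1}$. The map $F\mapsto F^\rho$, where
$F^\rho(X)=\rho(X)F(X)$, is an automorphism. Multiplication by an additive function, such
as~$P$, is a derivation.

\subsection{Bethe vectors}

We use the Bethe vectors $\BB(\bt)$ of \cite{HLPRS17b}. By the recursion
\cite[Proposition~4.1]{HLPRS17b}, $\BB(\bt)$ is a polynomial in the $T_{ij}(t)$, $i<j$,
$t\in\bt$, applied to $|0\rangle$. It has no constant term if $\bt\ne\vn$. Its coefficients are
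Laurent polynomials in the $\lambda_k(t)$ over model-independent rational functions that are
regular on admissible sets. For a single parameter of color $k$,
$\BB(t)=T_{k,k+1}(t)|0\rangle/\lambda_{k+1}(t)$. The dual vectors $\CC(\bs)$ are obtained by
the antimorphism $T_{ij}\mapsto T_{ji}$, and
\begin{gather}\label{weight}
\CC(\bs)T_{ii}[0]=\big(\lambda_i[0]+\#\bs^{i-1}-\#\bs^i\big)\CC(\bs).
\end{gather}

The set $\bt$ is \emph{on-shell} if the Bethe equations
\begin{gather}\label{BE}
\alpha(\bt_\so)\phi(\bt_\st,\bt_\so)=\phi(\bt_\so,\bt_\st)
\end{gather}
hold for all partitions of $\bt$. It suffices to impose them for $\#\bt_\so=1$, and they imply
$\alpha(\bt)=1$. Then $\BB(\bt)$ and $\CC(\bt)$ are eigenvectors of $\tr T(z)$ with the
eigenvalue
\begin{gather*}
\tau(z|\bt)=\sum_{k=1}^N\lambda_k(z)f(z,\bt^{k-1})f(\bt^k,z).
\end{gather*}
The \emph{twisted} Bethe equations with parameters $\bar\kappa=\{\kappa_1,\dots,\kappa_N\}$ are
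obtained from \eqref{BE} by $\alpha_k\to\alpha_k\kappa_k/\kappa_{k+1}$. We call
$X=(\bs|\bt)$ on-shell if both sets are on-shell. In this case
\begin{gather}\label{cyc}
\rho(X_\so)\,\omega(X_\so,X_\st)=\omega(X_\st,X_\so)
\end{gather}
for all partitions of $X$.

\subsection{Scalar products}

Let $S(X)=\CC(\bs)\BB(\bt)/\alpha(\bt)$. The sum formula of \cite{HLPRS17b}, which extends
those of \cite{Kor82,Res86}, reads $S=Z^\rho*\bar Z$ in our notation. The highest coefficient
$Z$ is a model-independent rational function. It satisfies $Z(\vn)=1$ and is zero unless
$\#\bs^k=\#\bt^k$ for all $k$, and $\bar Z(\bs|\bt)=Z(\bt|\bs)$. The trivial model
$T=\mathbf 1$ gives $\bar Z=Z^{-1}$. Hence
\begin{gather}\label{sum}
S=Z^\rho*Z^{-1}.
\end{gather}
If $s\in\bs$ and $t\in\bt$ have the same color and $Y=(s|t)$, then
\cite[Proposition~3.1]{HLPRS18} states that
\begin{gather}\label{res}
Z(X)=g(t,s)\,\omega(X\setminus Y,Y)\,Z(X\setminus Y)+O(1),\qquad s\to t.
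\end{gather}

The functions $Z^{\pm1}$ are regular at every separated $X$. Indeed, by Lemma~\ref{L-gen}
there is a model with $\rho(x)=2$ for all $x\in X$. The identity $Z^\rho=S*Z$ expresses
$(\rho(X)-1)Z(X)$ through the holomorphic function $S$ and the values of $Z$ on proper
subsets, and induction applies.

\subsection{Universal form factors}\label{SS-UF}

Let $X=(\bs|\bt)$ be on-shell and $\bs\ne\bt$. The universal form factor \cite{PRS15z} is the
$z$-independent $N\times N$ matrix $\UF(X)$, with entries $\UF^{(i,j)}(X)$, such that
\begin{gather}\label{UF}
\CC(\bs)T(z)\BB(\bt)=\big(\tau(z|\bs)-\tau(z|\bt)\big)\UF(X).
\end{gather}
In a particular model the two eigenvalues may coincide identically, so we give a definition
that covers this case too.

For $z\notin X$, Lemma~\ref{L-gen}(i) presents the left side of \eqref{UF} as
$\sum_k\lambda_k(z)K_k(z)$. The matrices $K_k$ are rational in $z$ and are determined by the
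jets of the vacuum eigenvalues on $X$. Write also
$\tau(z|\bs)-\tau(z|\bt)=\sum_k\lambda_k(z)d_k(z)$. By \eqref{comm},
$[\tr T(u),T(z)]=[\tr T(z),T(u)]$. Take the matrix element of this identity, and vary the
values $\lambda_k(u)$, $\lambda_l(z)$ with the jets on $X$ fixed, as Lemma~\ref{L-gen}(ii)
allows. This gives
\begin{gather*}
d_k(u)K_l(z)=d_l(z)K_k(u)\qquad\text{for all }k,l.
\end{gather*}
The function $f(\bar x,z)$ of $z$ determines $\bar x$, so $d_k\not\equiv0$ for the smallest $k$
with $\bs^k\ne\bt^k$. Therefore $K_l(z)=d_l(z)\UF(X)$ for a unique matrix $\UF(X)$. It
satisfies \eqref{UF} and depends on the model only through the jets on $X$. We set
$\UF(\vn)=0$.

Let $e_{ij}$ be the matrix units. For $s\in\bs^k$ and $t\in\bt^k$ put
\begin{gather}\label{e}
\se(s)=e_{k,k+1},\qquad \se(t)=-e_{k+1,k}.
\end{gather}
For a single on-shell parameter $x$ of color $k$, the three quantities
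$\CC(x)T_{k,k+1}(z)|0\rangle$, $\langle0|T_{k+1,k}(z)\BB(x)$ and $\tau(z|x)-\tau(z|\vn)$ are all
equal to $g(x,z)(\lambda_k(z)-\lambda_{k+1}(z))$. The other entries of $T(z)$ give zero. Thus
$\UF(x)=\se(x)$ on one-element configurations.

\section{Composite generalized model}\label{S-CM}

In \eqref{TT}, let $T^{(1)}$ and $T^{(2)}$ be arbitrary models, and let the total vacuum be the
product of their vacua. A superscript $(l)$ marks the objects of $T^{(l)}$, and we abbreviate
$\rho_l=\rho^{(l)}$. Then $\lambda_k=\lambda_k^{(1)}\lambda_k^{(2)}$ and $\rho=\rho_1\rho_2$.
The factor $T^{(2)}$ may contain a diagonal twist, and it may be trivial. The word on-shell
always refers to the total model.

The total Bethe vectors are given by the coproduct formulas \cite{HLPRS17a},
\cite[Section~6 and Appendix~A]{HLPRS17b}:
\begin{align}
\BB(\bt)&=\sum_{\bt\Rightarrow\{\bt_\so,\bt_\st\}}\alpha^{(2)}(\bt_\so)\phi(\bt_\st,\bt_\so)\,
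\BB^{(1)}(\bt_\so)\BB^{(2)}(\bt_\st),\nonumber\\
\CC(\bs)&=\sum_{\bs\Rightarrow\{\bs_\so,\bs_\st\}}\alpha^{(1)}(\bs_\st)\phi(\bs_\so,\bs_\st)\,
\CC^{(2)}(\bs_\st)\CC^{(1)}(\bs_\so).\label{copr}
\end{align}

An \emph{operator} of a model is a polynomial in the entries $T_{ij}(z)$, taken at any points,
and in their modes when these exist. We also allow matrices of such polynomials. For an
operator $\cO$ put
\begin{gather*}
\Phi[\cO](X)=\frac{\CC(\bs)\,\cO\,\BB(\bt)}{\alpha(\bt)}.
\end{gather*}
This function is holomorphic in the Bethe parameters. If $\cO_l$ is an operator of $T^{(l)}$,
then \eqref{copr} gives
\begin{gather}\label{Phi}
\Phi[\cO_2\cO_1]=\Phi^{(2)}[\cO_2]^{\rho_1}*\Phi^{(1)}[\cO_1].
\end{gather}

\section{Main results}\label{S-MR}

The first theorem establishes Conjecture~4.3 of \cite{PRS15}.

\begin{thm}\label{T-zm}
Let $N\ge2$, let $T^{(1)}$ have the expansion \eqref{modes}, and let $X=(\bs|\bt)$ be on-shell.
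If $\bs\ne\bt$, then
\begin{gather}\label{zm1}
\CC(\bs)T^{(1)}_{ij}[0]\BB(\bt)=
\bigg(\frac{\alpha^{(1)}(\bs)}{\alpha^{(1)}(\bt)}-1\bigg)\UF^{(i,j)}(X).
\end{gather}
If $\bt(\bar\kappa)$ is a differentiable solution of the twisted Bethe equations that equals
$\bt$ at $\bar\kappa=1$, then
\begin{gather}\label{zm2}
\CC(\bt)T^{(1)}_{ii}[0]\BB(\bt)=\Big(\lambda^{(1)}_i[0]+\frac\partial{\partial\kappa_i}
\log\alpha^{(1)}\big(\bt(\bar\kappa)\big)\Big|_{\bar\kappa=1}\Big)\CC(\bt)\BB(\bt).
\end{gather}
Both formulas also hold in $\mathfrak{gl}(m|n)$-invariant models, with the derivative in
\eqref{zm2} multiplied by $(-1)^{[i]}$, where $[i]$ is the parity of the index $i$.
\end{thm}

The remaining statements concern ${\rm GL}(N)$ and do not require \eqref{modes}, except where
modes appear in them. The next theorem gives the entire matrix $T^{(1)}(z)$. Put
\begin{gather*}
\Omega(x_1,\dots,x_n)=\prod_{a<b}\omega(x_a,x_b),\qquad
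\Gamma(x_1,\dots,x_n)=\prod_{a=1}^{n-1}g(x_{a+1},x_a).
\end{gather*}

\begin{thm}\label{T-one}
Let $X=(\bs|\bt)$ be separated and on-shell, with $n=\#X\ge1$. Then
\begin{gather}\label{walk}
\UF(X)=\sum\Omega(x_1,\dots,x_n)\,\Gamma(x_1,\dots,x_n)\,\se(x_1)\cdots\se(x_n).
\end{gather}
With $\Lambda(z)=\diag\big(\lambda^{(1)}_1(z),\dots,\lambda^{(1)}_N(z)\big)$ one has
\begin{align}
\CC(\bs)T^{(1)}(z)\BB(\bt)=\sum\Omega(x_1,\dots,x_n)\sum_{q=0}^n
&\rho_1(\{x_1,\dots,x_q\})\,\Gamma(x_1,\dots,x_q,z,x_{q+1},\dots,x_n)\nonumber\\
&\times\se(x_1)\cdots\se(x_q)\,\Lambda(z)\,\se(x_{q+1})\cdots\se(x_n).\label{walkT}
\end{align}
The unlabelled sums run over the orderings $x_1,\dots,x_n$ of $X$ with
$\se(x_1)\cdots\se(x_n)\ne0$.
\end{thm}

Thus the entry $(i,j)$ is a sum over walks from $i$ to $j$ on $\{1,\dots,N\}$. The steps up are
labelled by $\bs$ and the steps down by $\bt$. The shape of these sums recalls the Rosales
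series \cite{Ros78} for the nonlinear Schr\"odinger field on the line and its quantum versions
\cite{CTW80,MRSZ99}.

We turn to arbitrary operators. Every product of $p$ entries of $T^{(1)}$ is an entry of
\begin{gather*}
\mathbf T^{(1)}=T^{(1)}_1(z_1)\cdots T^{(1)}_p(z_p),
\end{gather*}
where the subscripts label $p$ auxiliary spaces. Let $h=-\diag(1,2,\dots,N)$, and define
\begin{gather}\label{JV}
J=\sum_{a=1}^pz_ah_a-c\sum_{a<b}\sum_{i>j}(i-j)(e_{ij})_a(e_{ji})_b,\qquad
V(X)=-c\,\sigma(X)\sum_{a=1}^p\UF_a(X).
\end{gather}
Here $\UF_a$ is the rational function \eqref{walk} acting in the $a$th space. Put
$\Psi(\vn)=\bar\Psi(\vn)=1$, and for $X\ne\vn$ put
\begin{align}
\Psi(X)&=\big(P(X)-\ad J\big)^{-1}(V*\Psi)(X),\nonumber\\
\bar\Psi(X)&=-\big(P(X)-\ad J\big)^{-1}(\bar\Psi*V)(X),\label{Psi}
\end{align}
where $\ad J=[J,\,\cdot\,]$. Since $V(\vn)=0$, these recursions stop after at most $\#X$ steps.
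So the entries of $\Psi(X)$ and $\bar\Psi(X)$ are polynomials in the universal form factors of
the subsets of $X$, with rational coefficients. They do not depend on the model.

The matrix $J$ is triangular in the lexicographic order. Its eigenvalues $-\sum_ak_az_a$,
$1\le k_a\le N$, are distinct for generic $\bar z$. Let $\Lambda(\bar z)$ be the matrix with the
same eigenvectors and with the corresponding eigenvalues $\prod_a\lambda^{(1)}_{k_a}(z_a)$.

\begin{thm}\label{T-all}
If $X=(\bs|\bt)$ is separated and on-shell, then $\CC(\bs)\mathbf T^{(1)}\BB(\bt)=\cG(X)$, where
\begin{gather}\label{main}
\cG(X)=\sum_{X\Rightarrow\{X_\so,X_\st\}}\omega(X_\so,X_\st)\,
\frac{\alpha^{(1)}(\bs_\so)}{\alpha^{(1)}(\bt_\so)}\,
\Psi(X_\so)\,\Lambda(\bar z)\,\bar\Psi(X_\st).
\end{gather}
On separated configurations, on-shell or not, all singularities of $\cG$ are removable. The
same holds for each term of the sum if no $z_a$ coincides with an element of $X$.
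\end{thm}

The subsystem enters \eqref{main} only through its vacuum eigenvalues. For $N=3$ the building
blocks $\UF^{(i,j)}$ are known determinants, see \cite{PRS15z}.

It remains to allow common roots. For a colored set $\by$ let $\by_j=\by\setminus y_j$ and
\begin{gather*}
\mathcal N(\by)=\prod_{j\ne k}\phi(y_j,y_k)\,\det G(\by),\qquad
G_{jk}(\by)=-c\frac\partial{\partial y_k}\log\frac{\alpha(y_j)\phi(\by_j,y_j)}{\phi(y_j,\by_j)},
\end{gather*}
with $\mathcal N(\vn)=1$. Here $G$ is the Gaudin matrix of the total model, written for the
set $\by$ alone.

\begin{thm}\label{T-com}
For every on-shell configuration $X=(\bs|\bt)$,
\begin{gather}\label{common}
\CC(\bs)\mathbf T^{(1)}\BB(\bt)=\sum_{\by\subset\bs\cap\bt}\omega(Y,X\setminus Y)\,
\mathcal N(\by)\,\cG^{\rm sym}(X\setminus Y),\qquad Y=(\by|\by).
\end{gather}
The intersection is taken color by color, and
$\cG^{\rm sym}(\bs'|\bt')=\lim_{\varepsilon\to0}\cG(\bs'+\varepsilon|\bt')$, where $\varepsilon$ is
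added to all elements of $\bs'$. All the limits in \eqref{common} exist.
\end{thm}

For $\bs=\bt$, expansions of the form \eqref{common} go back to \cite{IK84,PT08}, and the case
$N=3$ is in \cite{HPP21}. Here the coefficients are supplied by \eqref{main}.

Products of one-site operators have a particularly simple form. Let $T=L_M\cdots L_1$, where
each $L_m$ is a model of the form \eqref{modes}. Denote by $\rho_{[m]}$ the function $\rho$ of
$L_m\cdots L_1$, with $\rho_{[0]}=1$.

\begin{cor}\label{C-multi}
For $m_1>\dots>m_q$ and a separated on-shell $X$,
\begin{gather*}
\CC(\bs)\,(L_{m_1}[0])_{i_1j_1}\cdots(L_{m_q}[0])_{i_qj_q}\,\BB(\bt)=(F_1*\cdots*F_q)(X),
\end{gather*}
where $F_a=(\rho_{[m_a]}-\rho_{[m_a-1]})\,\UF^{(i_a,j_a)}$ on nonempty configurations, and
$F_a(\vn)=\langle0|(L_{m_a}[0])_{i_aj_a}|0\rangle$.
\end{cor}

\begin{rmk}
A solution of the inverse problem valid in all composite models has to be a statement about
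matrix elements. Take two sites $L_n(u)=R(u,\xi_n)$ with $\xi_1-\xi_2=c$. By the Yang--Baxter
equation, the kernel of one of the operators $\mathbf I\pm\mathbf P$ is invariant under all
$T_{ij}(u)$. It is not invariant under the one-site operators. Hence these do not all belong
to the algebra generated by $T$.
\end{rmk}

\section{Form factors of partial zero modes}\label{S-ZM}

\subsection{Exchange of the two factors}

Let $T'=T^{(1)}T^{(2)}$, and let $\BB'$, $\CC'$ be its Bethe vectors. The models $T$ and $T'$
act in the same space and have the same vacuum eigenvalues. By Lemma~\ref{L-gen}(i),
\begin{gather}\label{same}
\CC'(\bs)\BB'(\bt)=\CC(\bs)\BB(\bt),\qquad \CC'(\bs)T'(z)\BB'(\bt)=\CC(\bs)T(z)\BB(\bt).
\end{gather}
The next lemma is a representation-free form of the familiar fact that Bethe vectors
diagonalize the cyclic shifts of a chain, cf.\ \cite{KMT99,TV96}.

\begin{lem}\label{L-rot}
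Let $\bt$ satisfy the Bethe equations and $\bs$ the twisted ones. Then
\begin{gather*}
\BB'(\bt)=\alpha^{(1)}(\bt)\BB(\bt),\qquad \alpha^{(1)}(\bs)\CC'(\bs)=\CC(\bs)\mathcal K,\qquad
\mathcal K=\prod_{i=1}^N\kappa_i^{T^{(1)}_{ii}[0]-\lambda^{(1)}_i[0]}.
\end{gather*}
\end{lem}

\begin{proof}
Apply \eqref{copr} to $T'$. By \eqref{BE}, the coefficient of
$\BB^{(2)}(\bt_\st)\BB^{(1)}(\bt_\so)$ in $\BB'(\bt)$ is
\begin{gather*}
\alpha^{(1)}(\bt_\st)\phi(\bt_\so,\bt_\st)=
\alpha^{(1)}(\bt)\cdot\alpha^{(2)}(\bt_\so)\phi(\bt_\st,\bt_\so).
\end{gather*}
By the twisted equations, the coefficient of $\CC^{(1)}(\bs_\so)\CC^{(2)}(\bs_\st)$ in
$\CC'(\bs)$ is
\begin{gather*}
\alpha^{(2)}(\bs_\so)\phi(\bs_\st,\bs_\so)=
\frac{\alpha^{(1)}(\bs_\st)\phi(\bs_\so,\bs_\st)}{\alpha^{(1)}(\bs)}
\prod_{k=1}^{N-1}\Big(\frac{\kappa_{k+1}}{\kappa_k}\Big)^{\#\bs^k_\so}.
\end{gather*}
By \eqref{weight}, the last product is the eigenvalue of $\mathcal K$ on $\CC^{(1)}(\bs_\so)$.
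\end{proof}

\subsection{Proof of Theorem~\ref{T-zm}}

Since $\tr T=\sum_{k,l}T^{(1)}_{kl}T^{(2)}_{lk}$, relation \eqref{zmcomm} gives
\begin{gather}\label{cont}
\big[T^{(1)}_{ij}[0],\tr T(z)\big]=T_{ij}(z)-T'_{ij}(z).
\end{gather}
By Lemma~\ref{L-rot} with $\bar\kappa=1$ and by \eqref{same},
$\CC(\bs)T'(z)\BB(\bt)=\rho_1(X)\,\CC(\bs)T(z)\BB(\bt)$. The matrix element of \eqref{cont} is
therefore
\begin{gather*}
\big(\tau(z|\bs)-\tau(z|\bt)\big)\,\CC(\bs)T^{(1)}[0]\BB(\bt)
=\big(\rho_1(X)-1\big)\,\CC(\bs)T(z)\BB(\bt).
\end{gather*}
Together with \eqref{UF} this proves \eqref{zm1} when the eigenvalues differ. Suppose that they
coincide although $\bs\ne\bt$. Both sides of \eqref{zm1} depend on $T^{(2)}$ only through the jets
of the $\lambda^{(2)}_k$ on $X$. As some $d_k\not\equiv0$, Lemma~\ref{L-gen}(ii) provides another
$T^{(2)}$ with the same jets for which the eigenvalues differ. So \eqref{zm1} holds in this
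case too.

Now take $\bs=\bt(\bar\kappa)$. Lemma~\ref{L-rot} and \eqref{same} give
\begin{gather*}
\CC(\bs)\,\mathcal K\,\BB(\bt)=\frac{\alpha^{(1)}(\bs)}{\alpha^{(1)}(\bt)}\,\CC(\bs)\BB(\bt),
\end{gather*}
which for $N=3$ is \cite[Lemma~5.1]{PRS15}. As in that paper, differentiate with respect to
$\kappa_i$ at $\bar\kappa=1$. The derivative of the scalar product occurs on both sides and
cancels, leaving \eqref{zm2}.

\medskip\noindent
{\bf The graded case.} Let $N=m+n$, with $[i]=0$ for $i\le m$ and $[i]=1$ otherwise. We follow
the conventions of \cite{HLPRS17b,HLPRS18}. Put $f_{[k]}=1+(-1)^{[k]}g$. In \eqref{phi} the
denominator is now built from $f_{[k+1]}$. The numerator is built from $f_{[k]}$ for $k\ne m$
and from $g$ for $k=m$. With this $\phi$, formulas \eqref{copr} hold with the factors in the order
written. The transfer matrix is the supertrace, with eigenvalue
$\sum_k(-1)^{[k]}\lambda_k(z)f_{[k]}(z,\bt^{k-1})f_{[k]}(\bt^k,z)$. Relations \eqref{comm} change
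only by signs, so Lemma~\ref{L-gen} and the definition of $\UF$ carry over. Three signs have to
be followed.

First, the Bethe equations \eqref{BE} acquire the factor $(-1)^{\#\bt^m_\so\cdot\#\bt^m_\st}$. The
parity of $\BB(\bt)$ and $\CC(\bt)$ is $\#\bt^m$, so the same factor arises when two partial
vectors are interchanged. Lemma~\ref{L-rot} is therefore unaffected by it.

Second, the graded matrix product has entries $T_{ij}=\sum_kT^{(1)}_{kj}T^{(2)}_{ik}$. In
\eqref{zmcomm} the bracket becomes graded, and the right side is multiplied by
$(-1)^{[i]([k]+[l])+[k][l]}$. Hence
\begin{gather*}
\big[T^{(1)}_{ij}[0],\str T\big]=\sum_kT^{(1)}_{kj}T^{(2)}_{ik}
-\sum_l(-1)^{([i]+[l])([j]+[l])}T^{(1)}_{il}T^{(2)}_{lj}=T_{ij}-T'_{ij},
\end{gather*}
and \eqref{zm1} follows as before.

Third, the difference $\#\bs^{i-1}-\#\bs^i$ in \eqref{weight} is multiplied by $(-1)^{[i]}$. The
same sign must be put in the exponent of $\kappa_i$ in $\mathcal K$, and it reappears in
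\eqref{zm2}.\qed

\section{Form factors of arbitrary operators}\label{S-AO}

All configurations in this section are separated. We first extend form factors to off-shell
configurations, in such a way that multiplication of models becomes convolution. Exchanging
a given model with one elementary site then produces a linear equation for its form factors.
The coefficients of this equation are known from Theorem~\ref{T-zm}, and we solve it.

\subsection{Continuation off shell}

For an operator $\cO$ of any model put
\begin{gather}\label{defG}
\cG[\cO]=(Z^{-1})^\rho*\Phi[\cO]*Z.
\end{gather}
This function is holomorphic, and $\cG[\cO](\vn)=\langle0|\cO|0\rangle$. By \eqref{sum} and
\eqref{Phi},
\begin{gather}\label{coc}
\cG[1]=1,\qquad \cG[\cO_2\cO_1]=\cG^{(2)}[\cO_2]^{\rho_1}*\cG^{(1)}[\cO_1].
\end{gather}

\begin{lem}\label{L-on}
If $\cO$ is an operator of $T^{(1)}$ and $X$ is on-shell, then
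$\CC(\bs)\,\cO\,\BB(\bt)=\cG^{(1)}[\cO](X)$.
\end{lem}

\begin{proof}
Let $H=(Z^{-1})^{\rho_1}*\Phi^{(1)}[\cO]$. Then $\cG^{(1)}[\cO]=H*Z$, while \eqref{sum} and
\eqref{Phi} give $\Phi[\cO]=(S^{(2)})^{\rho_1}*\Phi^{(1)}[\cO]=Z^\rho*H$. Since $Z$ is scalar,
for every separated $X$ we have
\begin{gather}\label{diff}
\Phi[\cO](X)-\cG^{(1)}[\cO](X)=
\sum\big(\rho(X_\so)\omega(X_\so,X_\st)-\omega(X_\st,X_\so)\big)Z(X_\so)H(X_\st).
\end{gather}
On shell the right side vanishes by \eqref{cyc}, and $\alpha(\bt)=1$.
\end{proof}

\begin{lem}\label{L-zm}
On separated configurations $\UF$ is holomorphic and independent of the model. In every model
that has zero modes,
\begin{gather}\label{Gzm}
\cG[T[0]]=\langle0|T[0]|0\rangle+\UF^\rho-\UF.
\end{gather}
\end{lem}

\begin{proof}
Let $X\ne\vn$, and let $T^{(1)}$ have zero modes. By Lemma~\ref{L-gen}(ii) some $T^{(2)}$ makes
$X$ on-shell. Theorem~\ref{T-zm} and Lemma~\ref{L-on} then give
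$\cG^{(1)}[T^{(1)}[0]](X)=(\rho_1(X)-1)\UF(X)$. The left side does not involve $T^{(2)}$, and by
varying $T^{(2)}$ we obtain all jets of the total model for which $X$ is on-shell. A choice of
$T^{(1)}$ with $\rho_1(X)\ne1$ proves the first claim, and \eqref{Gzm} follows.
\end{proof}

Corollary~\ref{C-multi} follows at once: apply Lemma~\ref{L-on} with $T^{(2)}=\mathbf 1$, use
\eqref{coc} site by site, and substitute \eqref{Gzm}.

\subsection{A linear equation}

Fix $\bar z$. For any model write $\cG=\cG[T_1(z_1)\cdots T_p(z_p)]$. We shall show that
$\cG^{(1)}$ is the function \eqref{main}. By Lemma~\ref{L-gen}(i), the products
$T^{(2)}T^{(1)}$ and $T^{(1)}T^{(2)}$ have the same $\cG$. So \eqref{coc} yields
\begin{gather}\label{exch}
(\cG^{(2)})^{\rho_1}*\cG^{(1)}=(\cG^{(1)})^{\rho_2}*\cG^{(2)}.
\end{gather}
Let $T^{(2)}$ be the elementary site \eqref{site} with $\mu=\varepsilon h$. It has
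$\alpha^{(2)}_k(u)=1+\varepsilon g(u,\xi)+O(\varepsilon^2)$, and at $\varepsilon=0$ its vacuum
eigenvalues are those of the trivial model. Hence
\begin{gather*}
\rho_2=1+\varepsilon D_\xi+O(\varepsilon^2),\qquad D_\xi(X)=\sum_{x\in X}\sigma(x)g(x,\xi),\qquad
\cG^{(2)}=1+\varepsilon A_\xi+O(\varepsilon^2),
\end{gather*}
where the last equality defines $A_\xi$. The terms of order $\varepsilon$ in \eqref{exch} show
that in every model
\begin{gather}\label{Lxi}
D_\xi\,\cG=A_\xi^\rho*\cG-\cG*A_\xi.
\end{gather}

\begin{lem}\label{L-lin}
Let $A=J+V$, with $J$ and $V$ as in \eqref{JV}. In every model
\begin{gather}\label{lin}
P\,\cG=A^\rho*\cG-\cG*A.
\end{gather}
\end{lem}

\begin{proof}
We expand \eqref{Lxi} in $\eta=-c/\xi$. Since $g(u,\xi)=\eta-\eta^2u/c+O(\eta^3)$, we have
\begin{gather*}
D_\xi=\eta\,\sigma-\eta^2P/c+O(\eta^3).
\end{gather*}
Let $\cO$ be a polynomial in the $E_{ij}$. The function $\Phi^{(2)}[\cO]$ is holomorphic in
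$(\varepsilon,\eta)$ near the origin. Each creation or annihilation operator in a Bethe vector
of the site carries a factor $g(x,\xi)=O(\eta)$. So
$\Phi^{(2)}[\cO]=\langle0|\cO|0\rangle+O(\eta)$. As $\rho_2=1+O(\eta)$, definition \eqref{defG}
gives $\cG^{(2)}[\cO]=\langle0|\cO|0\rangle+O(\eta)$ as well. Expanding
$L_1(z_1)\cdots L_p(z_p)$ and applying \eqref{Gzm} to the terms linear in $E$, we get
\begin{gather*}
\cG^{(2)}=1+\sum_ag(z_a,\xi)\big(\mu+\UF^{\rho_2}-\UF\big)_a
+\eta^2\sum_{a<b}\langle0|E_aE_b|0\rangle+O(\eta^3).
\end{gather*}
By \eqref{site},
$\langle0|E_aE_b|0\rangle=\varepsilon^2h_ah_b+\varepsilon\sum_{i>j}(i-j)(e_{ij})_a(e_{ji})_b$.
Therefore
\begin{gather*}
A_\xi=\sum_ag(z_a,\xi)\big(h+D_\xi\UF\big)_a
+\eta^2\sum_{a<b}\sum_{i>j}(i-j)(e_{ij})_a(e_{ji})_b+O(\eta^3).
\end{gather*}
The coefficient of $\eta^2$ in $A_\xi$ is $-A/c$, and in $D_\xi$ it is $-P/c$.
\end{proof}

In this proof $\UF$ is the function of Lemma~\ref{L-zm}. We now identify it with \eqref{walk}.

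\subsection{Calculation of the universal form factors}

Take $p=1$. Then $A_\xi=g(z,\xi)(h+D_\xi\UF)$ exactly. Apply \eqref{Lxi} to another elementary
site, with parameters $\varepsilon'h$ and $\xi'$. At order $\varepsilon'$ we find
$D_\xi A_{\xi'}-D_{\xi'}A_\xi=A_\xi*A_{\xi'}-A_{\xi'}*A_\xi$. After division by
$g(z,\xi)g(z,\xi')$ this becomes
\begin{gather*}
\frac{\xi'-\xi}c\,D_\xi D_{\xi'}\UF
=(h+D_\xi\UF)*(h+D_{\xi'}\UF)-(h+D_{\xi'}\UF)*(h+D_\xi\UF).
\end{gather*}
Suppose that the elements of $X$ are distinct numbers, and choose two of them, $x$ and $y$. The
double residue at $\xi=x$, $\xi'=y$ gives
\begin{gather}\label{quad}
\frac{y-x}c\,\UF(X)=\bigg(\sum_{x\in X_\so,\ y\in X_\st}-\sum_{y\in X_\so,\ x\in X_\st}\bigg)
\omega(X_\so,X_\st)\,\UF(X_\so)\UF(X_\st).
\end{gather}
This recursion determines $\UF$ from the values $\UF(x)=\se(x)$ found in Section~\ref{SS-UF}.

Substitute \eqref{walk} into the right side of \eqref{quad}. A partition together with
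orderings of both parts is the same as an ordering of $X$ cut between $x_q$ and $x_{q+1}$. The cut
multiplies the corresponding term of \eqref{walk} by $(x_{q+1}-x_q)/c$. If $x$ precedes $y$, the
cuts between them add up to $(y-x)/c$. If $y$ precedes $x$, they add up to $(x-y)/c$ and enter
with a minus sign. So the sum \eqref{walk} satisfies \eqref{quad}, and it equals $\UF$ for
generic $X$.

In a nonzero product $\se(x_1)\cdots\se(x_n)$, two neighbors either lie on the same side and
have adjacent colors, or lie on opposite sides and have the same color. Hence every term of
\eqref{walk} is regular at separated configurations, and the formula extends to them by
continuity.

\subsection{Proof of Theorems~\ref{T-all} and~\ref{T-one}}

The first recursion \eqref{Psi} says that $P\Psi=A*\Psi-\Psi*J$. Since $P$ is a derivation, it
follows that $P\Psi^{-1}=J*\Psi^{-1}-\Psi^{-1}*A$. This is the second recursion, so
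$\bar\Psi=\Psi^{-1}$. For any model put $W=(\Psi^{-1})^\rho*\cG*\Psi$. These two equations and
\eqref{lin} give
\begin{gather*}
P(X)W(X)=[J,W(X)].
\end{gather*}
For generic $X\ne\vn$ the number $P(X)$ is not an eigenvalue of $\ad J$, so $W(X)=0$. Hence
\begin{gather}\label{fact}
\cG=\Psi^\rho*W(\vn)*\Psi^{-1},\qquad W(\vn)=\langle0|T_1(z_1)\cdots T_p(z_p)|0\rangle.
\end{gather}
At $X=\vn$ we learn that $W(\vn)$ commutes with $J$. For generic $\bar z$ it is thus a polynomial
in $J$. It is then triangular, and its eigenvalues are its diagonal entries
$\prod_a\lambda_{k_a}(z_a)$. For the model $T^{(1)}$ this means $W(\vn)=\Lambda(\bar z)$. So
\eqref{fact} identifies \eqref{main} with the holomorphic function $\cG^{(1)}$, and
Lemma~\ref{L-on} identifies the latter with the form factor.

The matrix $\Lambda$ is holomorphic, being a vacuum expectation value. To see that
$\Psi^{\pm1}$ is regular at a point with $\bar z\cap X=\vn$, choose a model in which $\rho(x)=2$
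for $x\in X$ and the jets of all $\lambda_k$ at the $z_a$ equal~$1$. Then $W(\vn)=1$ at this point.
By \eqref{fact}, $\Psi^\rho*W(\vn)=\cG*\Psi$, that is,
\begin{gather*}
\rho(X)\Psi(X)W(\vn)-W(\vn)\Psi(X)=\sum_{X_\so\ne\vn}\omega(X_\so,X_\st)\,\cG(X_\so)\Psi(X_\st).
\end{gather*}
For $X\ne\vn$, the linear map acting on $\Psi(X)$ on the left is invertible near the point.
Induction on $\#X$ completes the proof of Theorem~\ref{T-all}.

Finally, let $p=1$, so that $J=zh$. We claim that
\begin{align}
\Psi(X)&=\sum\Omega(x_1,\dots,x_n)\,\Gamma(x_1,\dots,x_n,z)\,\se(x_1)\cdots\se(x_n),\nonumber\\
\bar\Psi(X)&=\sum\Omega(x_1,\dots,x_n)\,\Gamma(z,x_1,\dots,x_n)\,\se(x_1)\cdots\se(x_n).\label{Psi1}
\end{align}
Since $[h,\se(x)]=\sigma(x)\se(x)$, the operator $P(X)-\ad J$ multiplies each term by
$\sum_a\sigma(x_a)(x_a-z)$. Now compute $V*\Psi$ and $-\bar\Psi*V$ by cutting the orderings, with
$x_0=x_{n+1}=z$. Each term is multiplied, respectively, by
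\begin{gather*}
-\sum_{q=1}^n(x_{q+1}-x_q)\sum_{a\le q}\sigma(x_a)\qquad\text{and}\qquad
\sum_{q=0}^{n-1}(x_{q+1}-x_q)\sum_{a>q}\sigma(x_a).
\end{gather*}
Both sums telescope to $\sum_a\sigma(x_a)(x_a-z)$. So \eqref{Psi1} solves \eqref{Psi}.
Substitution into \eqref{main} gives \eqref{walkT}, and Theorem~\ref{T-one} is proved.\qed

\section{Form factors with common Bethe roots}\label{S-CR}

We prove Theorem~\ref{T-com} by Korepin's induction \cite{Kor82}, in the form used in
\cite{HLPRS18,HPP21}. Let $\nu=\#(\bs\cap\bt)$. For a common root $y$ of color $k$ put
$\zeta_y=-c\,\alpha_k'(y)/\alpha_k(y)$ and $Y_y=(y|y)$. A superscript ${\rm mod}$ will mean that
$\alpha$ is replaced, near the remaining Bethe parameters, by
\begin{gather}\label{mod}
\alpha^{\rm mod}(u)=\alpha(u)\,\frac{\phi(y,u)}{\phi(u,y)}.
\end{gather}
Keeping $T^{(1)}$ fixed, we can realize these jets by a change of $T^{(2)}$. If $X$ is on-shell,
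then by \eqref{BE} the configuration $X\setminus Y_y$ is on-shell in the modified model.

\subsection{Dependence on the derivatives}

Consider the scalar product of any model near $X$. The terms of \eqref{sum} are singular only on
the $\nu$ hyperplanes $s=t$ that correspond to the common roots, and the poles are simple.
Taking constant terms in these differences, we see that $S(X)$ depends only on the values of
$\alpha$ on $X$ and on the $\zeta_y$, and is affine in each $\zeta_y$.

The variable $\zeta_y$ arises only from the terms in which both members $s,t$ of the pair lie
in $X_\so$. By \eqref{res} it arises through
$g(t,s)\,\alpha(s)/\alpha(t)=g(t,s)+\zeta_y+O(s-t)$. Therefore
\begin{align*}
\frac{\partial S(X)}{\partial\zeta_y}
&=\sum_{X\setminus Y_y\Rightarrow\{X_\so,X_\st\}}\omega(X_\so,Y_y)\,\omega(Y_y,X_\st)\,
\omega(X_\so,X_\st)\,\rho(X_\so)Z(X_\so)Z^{-1}(X_\st)\\
&=\omega(Y_y,X\setminus Y_y)\,S^{\rm mod}(X\setminus Y_y),
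\end{align*}
where the limits in the other pairs are taken after the summation.

Let $\mathcal M=\Phi[\mathbf T^{(1)}]=(S^{(2)})^{\rho_1}*\Phi^{(1)}[\mathbf T^{(1)}]$. On shell it is
the left side of \eqref{common}. Fix $T^{(1)}$ and the values of $\alpha$ on $X$. Then
$\mathcal M(X)$ is a polynomial in the $\zeta_y$, which are free variables by
Lemma~\ref{L-gen}(ii). Apply the last formula to $S^{(2)}$ and use $\rho_1(Y_y)=1$. This gives
\begin{gather}\label{rec}
\frac{\partial\mathcal M(X)}{\partial\zeta_y}
=\omega(Y_y,X\setminus Y_y)\,\mathcal M^{\rm mod}(X\setminus Y_y).
\end{gather}

In $G(\by)$ the variable $\zeta_y$, $y\in\by$, occurs in one diagonal entry only, with
coefficient~$1$. The complementary submatrix is $G^{\rm mod}(\by\setminus y)$. Hence
\begin{gather}\label{recN}
\frac{\partial\mathcal N(\by)}{\partial\zeta_y}
=\omega(Y_y,Y\setminus Y_y)\,\mathcal N^{\rm mod}(\by\setminus y).
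\end{gather}
Moreover, $\phi$ depends on differences only, so the row sums of $G(\by)$ are the $\zeta_y$. Thus
$\mathcal N(\by)=0$ if $\by\ne\vn$ and all $\zeta_y$ vanish.

\subsection{Proof of Theorem~\ref{T-com}}

The case $\nu=0$ is Theorem~\ref{T-all}. Let $\nu>0$, and suppose first that all $\zeta_y=0$.
Without changing $\mathcal M(X)$, we may choose $T^{(2)}$ so that
$\alpha_k(u)=\alpha_k(x)+O((u-x)^{\nu+1})$ at every $x\in X$ of color $k$. Apply \eqref{diff} to
the separated configuration $X_\varepsilon=(\bs+\varepsilon|\bt)$. The weights $\omega$ do not depend
on $\varepsilon$, so by \eqref{cyc} each bracket in \eqref{diff} is $O(\varepsilon^{\nu+1})$. The
product $Z(X_\so)H(X_\st)$ is $O(\varepsilon^{-\nu})$. Hence
$\cG(X_\varepsilon)=\mathcal M(X_\varepsilon)+O(\varepsilon)$. Since $\mathcal M$ is holomorphic,
$\cG^{\rm sym}(X)$ exists and equals the value of $\mathcal M(X)$ at $\zeta=0$. Only the term
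$\by=\vn$ survives in \eqref{common} at $\zeta=0$, so the formula holds there.

The limits $\cG^{\rm sym}(X\setminus Y)$ with $Y\ne\vn$ exist by the induction hypothesis, applied
to the modified models. None of the limits depends on $T^{(2)}$. For $y\in\by$ we have
\begin{gather*}
\omega(Y,X\setminus Y)\,\omega(Y_y,Y\setminus Y_y)
=\omega(Y_y,X\setminus Y_y)\,\omega(Y\setminus Y_y,X\setminus Y).
\end{gather*}
By this identity, \eqref{recN} and the induction hypothesis, the $\zeta_y$-derivative of the right
side of \eqref{common} equals \eqref{rec}. The two sides of \eqref{common} are thus polynomials in
the $\zeta_y$ with equal derivatives and equal values at the origin.\qed

\section{Conclusion}

We have proved the conjecture of \cite{PRS15} for ${\rm GL}(N)$ and $\mathfrak{gl}(m|n)$. For
${\rm GL}(N)$ it is the first term of a general formula: the expansion of \eqref{walkT} at large
$z$ begins with \eqref{zm1}, and \eqref{main}, \eqref{common} give every operator of the subsystem
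between any two admissible on-shell Bethe vectors. The only model-dependent data in these
formulas are the vacuum eigenvalues.

Apart from \eqref{zm1} and \eqref{zm2}, the formulas are finite sums whose length grows quickly
with the number of Bethe roots. We do not claim that they reduce to single determinants, and we
have not treated singular solutions of the Bethe equations. Coproduct formulas of the type
\eqref{copr} are now available for orthogonal and symplectic models \cite{LPR26}. We expect the
method to apply there, but have not carried this out.

\begin{thebibliography}{99}
\small

\bibitem{CTW80}
Creamer D.B., Thacker H.B., Wilkinson D., Gel'fand--Levitan method for operator fields,
\emph{Phys. Rev.~D} \textbf{21} (1980), 1523--1528.

\bibitem{FS17}
Fuksa J., Slavnov N.A., Form factors of local operators in supersymmetric quantum integrable
models, \emph{J.~Stat. Mech.} (2017), 043106, arXiv:1701.05866.

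\bibitem{GPR22}
Gromov N., Primi N., Ryan P., Form-factors and complete basis of observables via separation of
variables for higher rank spin chains, arXiv:2202.01591.

\bibitem{HLPRS17a}
Hutsalyuk A., Liashyk A., Pakuliak S.Z., Ragoucy E., Slavnov N.A., Current presentation for the
double super-Yangian $DY(\mathfrak{gl}(m|n))$ and Bethe vectors, \emph{Russian Math. Surveys}
\textbf{72} (2017), 33--99, arXiv:1611.09620.

\bibitem{HLPRS17b}
Hutsalyuk A., Liashyk A., Pakuliak S.Z., Ragoucy E., Slavnov N.A., Scalar products of Bethe
vectors in the models with $\mathfrak{gl}(m|n)$ symmetry, \emph{Nuclear Phys.~B} \textbf{923}
(2017), 277--311, arXiv:1704.08173.

\bibitem{HLPRS18}
Hutsalyuk A., Liashyk A., Pakuliak S.Z., Ragoucy E., Slavnov N.A., Norm of Bethe vectors in models
with $\mathfrak{gl}(m|n)$ symmetry, \emph{Nuclear Phys.~B} \textbf{926} (2018), 256--278,
arXiv:1705.09219.

\bibitem{HPP21}
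Hutsalyuk A., Pozsgay B., Pristy\'ak L., The LeClair--Mussardo series and nested Bethe Ansatz,
\emph{Nuclear Phys.~B} \textbf{964} (2021), 115306, arXiv:2009.13203.

\bibitem{IK84}
Izergin A.G., Korepin V.E., The quantum inverse scattering method approach to correlation
functions, \emph{Comm. Math. Phys.} \textbf{94} (1984), 67--92.

\bibitem{KMT99}
Kitanine N., Maillet J.M., Terras V., Form factors of the $XXZ$ Heisenberg spin-$\frac12$ finite
chain, \emph{Nuclear Phys.~B} \textbf{554} (1999), 647--678.

\bibitem{Kor82}
Korepin V.E., Calculation of norms of Bethe wave functions, \emph{Comm. Math. Phys.} \textbf{86}
(1982), 391--418.

\bibitem{KR83}
Kulish P.P., Reshetikhin N.Yu., Diagonalisation of ${\rm GL}(N)$ invariant transfer matrices and
quantum $N$-wave system (Lee model), \emph{J.~Phys.~A} \textbf{16} (1983), L591--L596.

\bibitem{LPR26}
Liashyk A., Pakuliak S., Ragoucy E., Bethe vectors in quantum integrable models with classical
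symmetries, arXiv:2601.00713.

\bibitem{MT00}
Maillet J.M., Terras V., On the quantum inverse scattering problem, \emph{Nuclear Phys.~B}
\textbf{575} (2000), 627--644.

\bibitem{MRSZ99}
Mintchev M., Ragoucy E., Sorba P., Zaugg Ph., Yangian symmetry in the nonlinear Schr\"odinger
hierarchy, arXiv:hep-th/9905105.

\bibitem{PRS15}
Pakuliak S., Ragoucy E., Slavnov N.A., ${\rm GL}(3)$-based quantum integrable composite models.
II.~Form factors of local operators, \emph{SIGMA} \textbf{11} (2015), 064, arXiv:1502.01966.

\bibitem{PRS15z}
Pakuliak S., Ragoucy E., Slavnov N.A., Zero modes method and form factors in quantum integrable
models, \emph{Nuclear Phys.~B} \textbf{893} (2015), 459--481, arXiv:1412.6037.

\bibitem{PRS18}
Pakuliak S., Ragoucy E., Slavnov N.A., Nested algebraic Bethe ansatz in integrable models: recent
results, \emph{SciPost Phys. Lect. Notes} \textbf{6} (2018), arXiv:1803.00103.

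\bibitem{PT08}
Pozsgay B., Tak\'acs G., Form factors in finite volume II: disconnected terms and finite
temperature correlators, \emph{Nuclear Phys.~B} \textbf{788} (2008), 209--251.

\bibitem{Res86}
Reshetikhin N.Yu., Calculation of the norm of Bethe vectors in models with ${\rm SU}(3)$ symmetry,
\emph{Zap. Nauchn. Sem. LOMI} \textbf{150} (1986), 196--213.

\bibitem{Ros78}
Rosales R.R., Exact solutions of some nonlinear evolution equations, \emph{Stud. Appl. Math.}
\textbf{59} (1978), 117--151.

\bibitem{TV96}
Tarasov V., Varchenko A., Asymptotic solutions to the quantized Knizhnik--Zamolodchikov equation
and Bethe vectors, \emph{Amer. Math. Soc. Transl. Ser.~2} \textbf{174} (1996), 235--273.

\end{thebibliography}
\end{document}
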